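\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,array,enumerate}
\usepackage[margin=2.55cm]{geometry}
\usepackage{hyperref}

\newcommand\ii{\mathrm{i}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Extremal chromatic roots of series-parallel graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2001 Brown, Hickman, Sokal and Wagner conjectured that, among all graphs formed by $k\geq 3$ internally disjoint paths with common ends, the complete bipartite graph $K_{2,k}$ has the chromatic root farthest from $1$. They verified this for $k\leq 8$, and up to a factor $1+o(1)$ for large $k$. We prove the conjecture for every $k$. More generally, we show that $K_{2,k}$ is extremal among all graphs of corank at most $k-1$ that have no $K_4$ minor, and we determine when equality holds. In particular, the chromatic roots of a series-parallel graph of corank $c$ have modulus at most $(1+o(1))\,c/\log c$.
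\end{abstract}

\maketitle

\section{Introduction}
\noindent
The number of proper colorings of a finite simple graph $G$ with $z$ colors is a polynomial in $z$, the \textbf{chromatic polynomial} $P_G(z)$. Its complex zeros are the \textbf{chromatic roots} of $G$. Their location is of interest both in graph theory and in the study of the antiferromagnetic Potts model; see the surveys \cite{Jackson,SokalSurvey}. A basic problem is to bound
\[
\rho(G):=\max\{|z-1| : P_G(z)=0\}
\]
in terms of elementary parameters of $G$. For example, Sokal \cite{SokalBounds} gave a bound that is linear in the maximum degree. Brown \cite{Brown} proved that $\rho(G)\leq c(G)$ whenever $G$ contains a cycle. Here $c(G)$ denotes the \textbf{corank} of $G$, the number of edges outside a spanning forest.

The \textbf{generalized theta graph} $\Theta_{s_1,\ldots,s_k}$ consists of two vertices joined by $k$ internally disjoint paths of lengths $s_1,\ldots,s_k$, at most one of which equals $1$. Its corank is $k-1$, and $\Theta_{2,\ldots,2}$ is the complete bipartite graph $K_{2,k}$. Despite their simple structure, these graphs have chromatic roots that are dense in the region $|z-1|\geq 1$ \cite{SokalDense}.

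Brown, Hickman, Sokal and Wagner \cite{BHSW} showed that $\rho(\Theta_{s_1,\ldots,s_k})\leq(1+o(1))\,k/\log k$, uniformly in the path lengths, and that $K_{2,k}$ attains this bound asymptotically. They conjectured that $K_{2,k}$ is the exact maximizer for every $k\geq 3$ and proved this for $k\leq 8$. To our knowledge no further case has been published. Our first result settles their conjecture.

\begin{theorem}\label{thm:theta}
For all $k\geq 3$ and all path lengths $s_1,\ldots,s_k$ we have
\[
\rho(\Theta_{s_1,\ldots,s_k})\ \leq\ \rho(K_{2,k})\, ,
\]
with equality only if $s_1=\cdots=s_k=2$.
\end{theorem}

In the variable $x=1/(1-z)$, the chromatic roots of a theta graph are governed by an equation $q_1\cdots q_k=x$ with one factor for each path. A path of length two contributes $1+x$, and longer paths contribute factors close to $1$. The bounds in \cite{BHSW} come from estimating absolute values. We instead cut the relevant disc along a circular arc through the extremal root of $K_{2,k}$. On one side of the arc the product has the wrong modulus, and on the other side it has the wrong argument (Lemma~\ref{lem:separation}).

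The authors of \cite{BHSW} also ask how large $\rho(G)$ can be for an arbitrary graph of given corank. We answer this question for \textbf{series-parallel graphs}, by which we mean graphs without a $K_4$ minor.

\begin{theorem}\label{thm:sp}
Let $k\geq 3$ and let $G$ be a series-parallel graph of corank at most $k-1$. Then
\[
\rho(G)\ \leq\ \rho(K_{2,k})\, ,
\]
with equality if and only if $K_{2,k}$ is a block of $G$.
\end{theorem}

Some restriction on $G$ is needed, since $K_4$ has corank $3$ and $\rho(K_4)=2>\rho(K_{2,4})\approx 1.96$. The closest earlier result for series-parallel graphs is due to Royle and Sokal \cite{RoyleSokal}. Their bound on $\rho(G)$ is linear in the maxmaxflow, which is the largest number of edge-disjoint paths between two vertices and may be as large as $c(G)+1$. We combine their estimate for parallel compositions with Lemma~\ref{lem:separation}. The resulting bound is sublinear in the corank and can be stated explicitly.

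\begin{corollary}\label{cor:explicit}
Every series-parallel graph $G$ of corank $c\geq 5$ satisfies
\[
(\rho(G)-1)\log\rho(G)\ \leq\ c+1\, .
\]
\end{corollary}

For small $k$ the proofs use some values of elementary functions. These are listed in Tables~\ref{tab:angles} and~\ref{tab:m} and can be checked with a pocket calculator.\\

\noindent\textbf{Outline:} Section~\ref{sec:prelim} provides the necessary background on two-terminal networks. In Section~\ref{sec:bipartite} we locate the extremal root of $K_{2,k}$ and prove the separation lemma. Theorem~\ref{thm:theta} is proved in Section~\ref{sec:theta}, and Theorem~\ref{thm:sp} and Corollary~\ref{cor:explicit} in Section~\ref{sec:sp}. Section~\ref{sec:open} contains two open questions.

\section{Preliminaries}\label{sec:prelim}
\noindent
This section sets up the calculus of series and parallel compositions. Throughout the article $x$ is a complex number with $0<|x|<1$, and $P_G$ stands for the value of the chromatic polynomial at
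\[
z=1-1/x\, .
\]
Thus $z\neq 0,1$, and $|z-1|\geq 1/R$ if and only if $|x|\leq R$. Arguments of complex numbers are taken in $(-\pi,\pi]$.

\subsection{Networks}
The following material is standard; see \cite{RoyleSokal,SokalSurvey}. A \textbf{network} $N$ is a connected graph with two distinct distinguished vertices, its \textbf{terminals}. The \textbf{series composition} of two networks glues the second terminal of one to the first terminal of the other. The \textbf{parallel composition} glues both pairs of terminals. The \textbf{weight} of $N$ is $w(N):=c(N)+1$. Networks of weights $w'$ and $w''$ have a series composition of weight $w'+w''-1$ and a parallel composition of weight $w'+w''$.

Let $S_N$ count the colorings of $N$ in which both terminals receive the same prescribed color. Let $D_N$ count those in which they receive two prescribed distinct colors. These are polynomials in $z$, and $P_N=z\,(S_N+(z-1)D_N)$. If $P_N\neq 0$ we define
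\[
r_N:=\frac{z\,(S_N-D_N)}{x\,P_N}\, ,\qquad\text{so that}\qquad
S_N=\frac{P_N\,(1-r_N)}{z^2}\, ,\qquad D_N=\frac{P_N\,(1-x\,r_N)}{z^2}\, .
\]
The number $x\,r_N$ is known as the effective transmissivity of $N$. A single edge has $r_N=1$.

Let $N'$ and $N''$ be networks with $P_{N'}P_{N''}\neq 0$, and write $r'=r_{N'}$ and $r''=r_{N''}$. For a positive integer $z$, the $z\times z$ matrix with diagonal entries $S_N$ and all other entries $D_N$ is multiplicative under series composition. So are its eigenvalues $S_N-D_N$ and $S_N+(z-1)D_N$. Hence the series composition $N$ satisfies
\begin{equation}\label{eq:series}
P_N=\frac{P_{N'}P_{N''}}{z}\neq 0\, ,\qquad r_N=x\,r'r''\, .
\end{equation}
Under parallel composition $S_N$ and $D_N$ themselves are multiplicative. For the parallel composition $N$ this gives
\begin{equation}\label{eq:parallel}
P_N=\frac{P_{N'}P_{N''}}{z^2}\,(1-x\,r'r'')\, ,\qquad
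r_N=\frac{r'+r''-(1+x)\,r'r''}{1-x\,r'r''}\quad\text{if } P_N\neq 0\, .
\end{equation}

If $P_N\neq 0$ and $r_N\neq 1$ we put
\[
q_N:=\frac{D_N}{S_N}=\frac{1-x\,r_N}{1-r_N}\, .
\]
The parallel composition $G$ of such networks $N_1,\ldots,N_n$ has $P_G=z\,(\prod_i S_{N_i}-x^{-1}\prod_i D_{N_i})$. Therefore
\begin{equation}\label{eq:product}
P_G=0\quad\Longleftrightarrow\quad q_{N_1}\cdots q_{N_n}=x\, .
\end{equation}

\begin{example}\label{ex:path}
By \eqref{eq:series}, a path of length $s\geq 2$ has $r_N=x^{s-1}$ and $q_N=(1-x^s)/(1-x^{s-1})$. For $s=2$ we get $q_N=1+x$. In particular, $P_{K_{2,k}}=0$ if and only if $(1+x)^k=x$.
\end{example}

\subsection{Branches, bundles and rings}
We call a graph \textbf{prime} if it is $2$-connected and no two adjacent vertices form a separating set.

\begin{lemma}\label{lem:prime}
Every chromatic root of $G$ other than $0$ and $1$ is a chromatic root of a prime subgraph $H$ such that either $H$ is a block of $G$ or $c(H)<c(G)$.
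\end{lemma}

\begin{proof}
Up to a power of $z$, the polynomial $P_G$ is the product of the chromatic polynomials of the blocks. A $2$-connected graph that is not prime is a union of two $2$-connected graphs $G_1$ and $G_2$ that meet in an edge. Its chromatic polynomial is $P_{G_1}P_{G_2}/(z(z-1))$, and its corank is the sum of the positive numbers $c(G_1)$ and $c(G_2)$. The claim follows by induction.
\end{proof}

We define two kinds of networks recursively. A \textbf{branch} is a series composition of at least two \textbf{links}, where a link is an edge or a bundle. A \textbf{bundle} is a parallel composition of at least two branches. The branches of weight $1$ are the paths of length at least two, and every bundle has weight at least $2$. A \textbf{ring} is a graph obtained by gluing at least three links in a cycle. Thus a ring is the parallel composition of any one of its links with the branch formed by the others.

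\begin{lemma}\label{lem:ring}
Every prime series-parallel graph is a ring.
\end{lemma}

\begin{proof}
We use the theorem of Duffin \cite{Duffin} that a $2$-connected graph without a $K_4$ minor, with the ends of any edge $e$ as terminals, can be built from single edges by series and parallel compositions. Merging consecutive operations of the same type, we may assume that the two types alternate.

The last operation composes $e$ in parallel with some series compositions. There is exactly one of these, because the ends of $e$ do not separate the graph. Now consider any other parallel composition in the construction. Since the graph is simple, this composition contains a vertex other than its terminals. It is a factor of a series composition, so there is also a vertex outside of it. Its terminals therefore separate the graph, and none of its factors is a single edge. By induction, all these parallel compositions are bundles and all series compositions are branches.
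\end{proof}

\subsection{Majorants}\label{subsec:majorants}
For $0<R<1$ we write
\[
h:=\log\frac1R\, ,\qquad \ell:=\log\frac{1+R}{1+R^2}\, ,\qquad m(u):=\frac{e^u-1}{1-Re^u}\quad\text{for } 0\leq u<h\, ,
\]
and $m_w:=m(w\ell)$ whenever $w\ell<h$. The function $m$ is increasing and convex, with $m(0)=0$, $m_1=R$ and $m(h/2)=R^{-1/2}$. For $u,v\in[0,h)$ a direct computation gives
\begin{equation}\label{eq:denominator}
1-R\,m(u)\,m(v)=\frac{(1-R)(1-Re^{u+v})}{(1-Re^u)(1-Re^v)}\, .
\end{equation}
This is positive if and only if $u+v<h$, in which case
\begin{equation}\label{eq:addition}
m(u+v)=\frac{m(u)+m(v)+(1+R)\,m(u)\,m(v)}{1-R\,m(u)\,m(v)}\, .
\end{equation}
The use of such numbers to majorize \eqref{eq:parallel} is due to Royle and Sokal \cite{RoyleSokal}, who index them by the flow between the terminals. We need a version indexed by the weight, in which branches gain an extra factor $R$.

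\begin{lemma}\label{lem:majorant}
Let $|x|\leq R<1$, and let $N$ be a branch or a bundle of weight $w$, where $w\ell<h$. Then $P_N\neq 0$ and $|r_N|\leq m_w$. If $N$ is a branch other than the path of length two, then $|r_N|\leq R\,m_w$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:supermult}
m_i\,m_j\ \leq\ m_{i+j-1}\qquad\text{for } i,j\geq 2 \text{ with } (i+j-1)\ell<h\, .
\end{equation}
Put $A=m_i$ and $B=m_{j-1}$. Then $A,B\geq R$ and $RAB<1$, and so $R^2AB<R\leq B$. By \eqref{eq:addition},
\[
m_i\,m_j=\frac{RA+R^2AB+(1+R)AB}{1-R^2B}\ \leq\ \frac{A+B+(1+R)AB}{1-RAB}=m_{i+j-1}\, .
\]

We now use induction on the number of edges. A bundle is the parallel composition of a branch with a branch or a bundle, so for bundles the claim follows from \eqref{eq:parallel}, \eqref{eq:denominator} and \eqref{eq:addition}. Let $N$ be a branch with links $N_1,\ldots,N_n$. Each link has weight at most $w$, so $P_N\neq 0$ and $r_N=x^{n-1}\prod_i r_{N_i}$ by \eqref{eq:series}. If all links are edges, then $|r_N|\leq R^{n-2}m_1$. Otherwise let $w_1,\ldots,w_p$ be the weights of the bundles among the links. Then $w-1=\sum_i(w_i-1)$, and \eqref{eq:supermult} gives $|r_N|\leq R\,m_{w_1}\cdots m_{w_p}\leq R\,m_w$.
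\end{proof}

When a graph is split into two parts, the bound of Lemma~\ref{lem:majorant} only has to be checked for the most unbalanced split.

\begin{lemma}\label{lem:split}
Let $|x|\leq R<1$. Let $G$ be the parallel composition of a bundle of weight $w'$ and a branch of weight $w''$ other than the path of length two, where $w'+w''\leq k$. Suppose that $u_0$ satisfies
\[
0<u_0\leq\min(w',w'')\,\ell\, ,\qquad k\ell-u_0<h\, ,\qquad R^2\,m(u_0)\,m(k\ell-u_0)<1\, .
\]
Then $P_G\neq 0$.
\end{lemma}

\begin{proof}
The numbers $u=w'\ell$ and $v=k\ell-u\geq w''\ell$ lie in $[u_0,k\ell-u_0]$. By \eqref{eq:parallel} and Lemma~\ref{lem:majorant} it is enough to show that $R^2m(u)m(v)<1$. If $k\ell\leq h$, then already $R\,m(u)m(v)\leq 1$ by \eqref{eq:denominator}. If $k\ell>h$, we rewrite \eqref{eq:denominator} as
\[
R\,m(u)\,m(v)=1+\frac{(1-R)(Re^{k\ell}-1)}{1+R^2e^{k\ell}-R\,(e^u+e^v)}\, .
\]
The numerator and the denominator are positive, so the right side increases with $e^u+e^v$. By convexity, this sum is largest when $\{u,v\}=\{u_0,k\ell-u_0\}$.
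\end{proof}

\section{Complete bipartite graphs}\label{sec:bipartite}
\noindent
Our aim in this section is to find the solution of $(1+x)^k=x$ that is closest to the origin.

\subsection{A distinguished root}
Let $0<R<1$ and $a=R^{1/k}$, and assume that $R+a\geq 1$. There is a unique point $x$ in the closed upper half-plane with $|x|=R$ and $|1+x|=a$. The triangle with vertices $-1$, $0$ and $x$ has the angle $\alpha=\arg(1+x)$ at $-1$ and the angle $\beta=\pi-\arg x$ at $0$. By the law of cosines,
\begin{equation}\label{eq:cosines}
\cos\alpha=\frac{1+a^2-R^2}{2a}\, ,\qquad\cos\beta=\frac{1+R^2-a^2}{2R}\, .
\end{equation}
Table~\ref{tab:angles} defines numbers $\overline R_k$ for $3\leq k\leq 10$ and lists these angles for $R=\overline R_k$. For $k>10$ we set $\overline R_k:=1/4$.

\begin{table}[ht]
\begin{tabular}{c|cccccccc}
$k$ & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10\\ \hline
$\overline R_k$ & 0.66 & 0.52 & 0.425 & 0.37 & 0.33 & 0.3 & 0.27 & 0.25\\
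$\alpha$ & 0.708 & 0.546 & 0.433 & 0.368 & 0.321 & 0.287 & 0.251 & 0.229\\
$\beta$ & 1.031 & 1.014 & 0.984 & 0.968 & 0.956 & 0.948 & 0.924 & 0.915\\
$k\alpha+\beta$ & 3.155 & 3.198 & 3.149 & 3.176 & 3.203 & 3.244 & 3.183 & 3.205
\end{tabular}
\medskip
\caption{The numbers $\overline R_k$, and lower bounds for the angles in \eqref{eq:cosines}.}\label{tab:angles}
\end{table}

\begin{proposition}\label{prop:root}
For every $k\geq 3$ the equation $(1+x)^k=x$ has a solution $x_k$ with $0<|x_k|<\overline R_k$ and $0<\arg x_k=k\arg(1+x_k)<\pi$.
\end{proposition}

\begin{proof}
The angles $\alpha$ and $\beta$ depend continuously on $R$. Both vanish when $R+R^{1/k}=1$, and both are positive for larger $R$. If $k\alpha+\beta=\pi$, then the third vertex of the triangle has the required argument and solves the equation. By the Intermediate Value Theorem it remains to check that $k\alpha+\beta>\pi$ for $R=\overline R_k$.

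For $k\leq 10$ this is shown in Table~\ref{tab:angles}. For $k>10$ we have $R=1/4$ and $4^{-1/10}<a<1$. As a function of $a$, the quantity $\cos\beta$ is decreasing. The quantity $\cos\alpha$ is convex in $a$ and equals $31/32<\cos 0.229$ at $a=1$. Hence the bounds $\alpha\geq 0.229$ and $\beta\geq 0.915$ remain valid.
\end{proof}

We fix such a solution for each $k$ and write
\[
R_k:=|x_k|\, ,\qquad a_k:=|1+x_k|=R_k^{1/k}\, ,\qquad\alpha_k:=\arg(1+x_k)\, .
\]
By Example~\ref{ex:path},
\begin{equation}\label{eq:lower}
\rho(K_{2,k})\ \geq\ 1/R_k\ >\ 1\, .
\end{equation}
Since $a_k<1$, the second formula in \eqref{eq:cosines} gives $\beta<\pi/2$, that is, $k\alpha_k>\pi/2$. For large $k$ we need more precise information.

\begin{lemma}\label{lem:large}
Let $k\geq 10$, $R=R_k$ and $h=\log(1/R)$. Then
\[
k\alpha_k>\frac{2\pi}{3}\qquad\text{and}\qquad kR\ \leq\ \Big(1-\frac R2\Big)h+1.35\, .
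\]
\end{lemma}

\begin{proof}
Put $\psi=k\alpha_k$, $\lambda=h/k$ and $L=-\lambda+\ii\,\alpha_k$. Then $e^L=1+x_k$ and $kL=-h+\ii\,\psi$. Moreover $\arg L=\pi-\gamma$, where $\gamma=\arctan(\psi/h)$. We have
\[
x_k=L\cdot I\qquad\text{with}\qquad I=\int_0^1e^{tL}\,dt\, .
\]
The integrand has argument in $[0,\alpha_k]$, and so does $I$. Taking arguments gives $\pi-\gamma\leq\psi\leq\pi-\gamma+\psi/k$. Therefore
\[
\pi-\gamma\ \leq\ \psi\ \leq\ \tfrac{10}{9}\,(\pi-\gamma)\, .
\]
If $\gamma\geq\pi/3$, then $\psi\leq 20\pi/27<2.33$, whereas $\psi=h\tan\gamma\geq\sqrt3\log 4>2.4$. Hence $\gamma<\pi/3$ and $\psi>2\pi/3$.

Next, $|I|\leq(1-e^{-\lambda})/\lambda\leq 1/(1+\lambda/2)$. Taking absolute values gives
\[
kR+\frac{Rh}{2}\ \leq\ k\,|L|=\sqrt{h^2+\psi^2}=h+\psi\tan\frac\gamma2\ \leq\ h+\frac{10}{9}\,(\pi-\gamma)\tan\frac\gamma2\, .
\]
The function $(\pi-\gamma)\tan(\gamma/2)$ is increasing, since its derivative has the sign of $\pi-\gamma-\sin\gamma$. The last summand is thus at most $20\pi/(27\sqrt3)<1.35$.
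\end{proof}

\begin{corollary}\label{cor:obtuse}
For all $k\geq 6$ we have $a_k^2+2R_k^2<1$ and $kR_k^2<1$.
\end{corollary}

\begin{proof}
The expressions $R^{2/k}+2R^2$ and $kR^2$ increase with $R$. For $6\leq k\leq 9$ their values at $R=\overline R_k$ are below $0.992$ and $0.83$, respectively.

For $k\geq 10$ we have $R=R_k<1/4$, so $h>1.35$ and Lemma~\ref{lem:large} gives $kR\leq 2h$. Hence $kR^2\leq 2Rh\leq\log 2<1$, and
\[
a_k^2=e^{-2h/k}\leq e^{-R}\leq 1-R+R^2/2<1-2R^2\, .\qedhere
\]
\end{proof}

\subsection{Separation}
The next lemma is the main step towards both theorems. It says that if some of the factors $1+x$ in $(1+x)^k=x$ are omitted or replaced by numbers close enough to $1$, then no solution remains in the disc $|x|\leq R_k$.

\begin{lemma}\label{lem:separation}
Let $k\geq 6$ and $|x|\leq R_k$. Let $w_1,\ldots,w_n$ be positive integers with sum at most $k$, and let $q_1,\ldots,q_n$ be complex numbers such that each index $i$ satisfies one of the following conditions:
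\begin{enumerate}[\rm(i)]
\item $w_i=1$ and $q_i=1+x$;
\item $|q_i|>a_k^{w_i}$ and $|\arg q_i|\leq w_i\,\alpha_k$.
\end{enumerate}
If $q_1\cdots q_n=x$, then $n=k$, no index satisfies {\rm(ii)}, and $|x|=R_k$.
\end{lemma}

\begin{proof}
Suppose first that $|1+x|\geq a_k$. Then
\[
|x|=|q_1\cdots q_n|\ \geq\ a_k^{w_1+\cdots+w_n}\ \geq\ a_k^k=R_k\ \geq\ |x|\, .
\]
So equality holds throughout, which gives the three conclusions.

Suppose now that $|1+x|<a_k$. After conjugating we may assume that $\operatorname{Im}x\geq 0$. Consider the function
\[
C(p,s)=\frac{1+p^2-s^2}{2p}\qquad\text{for } p,s>0 \text{ with } p^2+s^2<1\, .
\]
It is strictly decreasing in $s$, and also in $p$ because $\partial C/\partial p=(p^2+s^2-1)/(2p^2)$. By Corollary~\ref{cor:obtuse} we have $a_k^2+R_k^2<1$. The law of cosines therefore yields
\begin{align*}
\cos\arg(1+x)&=C(|1+x|,|x|)\ >\ C(a_k,R_k)=\cos\alpha_k\, ,\\
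\cos(\pi-\arg x)&=C(|x|,|1+x|)\ >\ C(R_k,a_k)=\cos(\pi-k\alpha_k)\, .
\end{align*}
The first line shows that $|\arg q_i|\leq w_i\alpha_k$ for every $i$. As $k\alpha_k<\pi$, it follows that $|\arg(q_1\cdots q_n)|\leq k\alpha_k$. The second line shows that $\arg x>k\alpha_k$. Hence $q_1\cdots q_n\neq x$.
\end{proof}

Taking $n=k$ and $q_i=1+x$ for all $i$, we obtain the exact value of $\rho(K_{2,k})$.

\begin{corollary}\label{cor:value}
For all $k\geq 6$ we have $\rho(K_{2,k})=1/R_k$.
\end{corollary}

\section{Theta graphs}\label{sec:theta}
\noindent
We now turn to Theorem~\ref{thm:theta}. For $k\geq 6$ we only have to check that long paths satisfy condition~(ii) of Lemma~\ref{lem:separation}.

\begin{lemma}\label{lem:paths}
Let $k\geq 6$, $|x|\leq R_k$ and $s\geq 3$. Then $q=(1-x^s)/(1-x^{s-1})$ satisfies $|q|>a_k$ and $|\arg q|<\alpha_k$.
\end{lemma}

\begin{proof}
Write $R=R_k$, so that $R<1/2$. We claim that $|q|^2\geq 1-2R^2$. For $s\geq 4$ this follows from $|q|\geq(1-R^4)/(1+R^2)=1-R^2$. For $s=3$ we have $q=(1+x+x^2)/(1+x)$. With $p=|x|^2$ and $v=|1+x|^2$ one finds $|1+x+x^2|^2=v^2-(1+p)v+1-p+p^2$. Hence
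\[
|q|^2=v+\frac{1-p+p^2}{v}-1-p\ \geq\ 2\sqrt{1-p+p^2}-1-p\ \geq\ 1-2p\, .
\]
This proves the claim, and $|q|>a_k$ follows from Corollary~\ref{cor:obtuse}.

For the argument we use that $\arcsin y\leq\pi y/3$ for $0\leq y\leq 1/2$. Together with Corollary~\ref{cor:obtuse} this gives
\[
|\arg q|\ \leq\ \arcsin R^3+\arcsin R^2\ \leq\ \frac\pi3\,(1+R)\,R^2\ \leq\ \frac\pi2\,R^2\ <\ \frac{\pi}{2k}\ <\ \alpha_k\, .\qedhere
\]
\end{proof}

For small $k$ we use the majorants of Section~\ref{subsec:majorants} with $R=\overline R_k$. By \eqref{eq:addition} they can be computed from
\[
m_1=R\, ,\qquad m_{w+1}=\frac{m_w+R+(1+R)\,R\,m_w}{1-R^2\,m_w}\, ,
\]
and by \eqref{eq:denominator} a positive denominator certifies that $(w+1)\ell<h$. Put $j=1$ for $3\leq k\leq 5$ and $j=2$ for $6\leq k\leq 9$. The results of this computation are shown in Table~\ref{tab:m}. In each case
\begin{equation}\label{eq:table}
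(k-j)\,\ell<h\qquad\text{and}\qquad R^2\,m_j\,m_{k-j}<1\qquad\text{for } R=\overline R_k\, .
\end{equation}
The columns with $k\geq 6$ will be used in Section~\ref{sec:sp}.

\begin{table}[ht]
\begin{tabular}{c|ccccccc}
$k$ & 3 & 4 & 5 & 6 & 7 & 8 & 9\\ \hline
$j$ & 1 & 1 & 1 & 2 & 2 & 2 & 2\\
$m_j$ & 0.66 & 0.52 & 0.425 & 0.978 & 0.835 & 0.737 & 0.646\\
$m_{k-j}$ & 2.87 & 6.52 & 11.46 & 5.05 & 8.2 & 13.76 & 18.68\\
$R^2m_jm_{k-j}$ & 0.83 & 0.92 & 0.88 & 0.68 & 0.75 & 0.92 & 0.88
\end{tabular}
\medskip
\caption{Upper bounds for the majorants at $R=\overline R_k$.}\label{tab:m}
\end{table}

\begin{proposition}\label{prop:theta}
Let $k\geq 3$ and $2\leq n\leq k$. Let $G=\Theta_{s_1,\ldots,s_n}$ with all $s_i\geq 2$, and assume that $G\neq K_{2,k}$. Then $P_G\neq 0$ whenever $|x|\leq R_k$.
\end{proposition}

\begin{proof}
Let $k\geq 6$. By Example~\ref{ex:path} and Lemma~\ref{lem:paths}, the paths of length two satisfy condition~(i) of Lemma~\ref{lem:separation}, and the longer paths satisfy condition~(ii) with $w_i=1$. By assumption $n<k$ or there is a longer path. So $P_G\neq 0$ by \eqref{eq:product}.

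Let $k\leq 5$ and take $R=\overline R_k$. If $n<k$, then $G$ is a bundle of weight $n$ with $n\ell<h$, and Lemma~\ref{lem:majorant} applies. If $n=k$, then $G$ is the parallel composition of a bundle of weight $k-1$ and a path of length at least three. By \eqref{eq:table}, Lemma~\ref{lem:split} applies with $u_0=\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:theta}]
Let $G=\Theta_{s_1,\ldots,s_k}$ be different from $K_{2,k}$. If all $s_i\geq 2$, then Proposition~\ref{prop:theta} and \eqref{eq:lower} give $\rho(G)<1/R_k\leq\rho(K_{2,k})$.

If some $s_i$ equals $1$, then $G$ consists of cycles glued along a common edge, and each of its chromatic roots is a chromatic root of a cycle. The chromatic polynomial of the $n$-cycle is $(z-1)^n+(-1)^n(z-1)$. Thus $\rho(G)=1<\rho(K_{2,k})$.
\end{proof}

\section{Series-parallel graphs}\label{sec:sp}
\noindent
In this section we extend the argument to all series-parallel graphs. We show that branches of small weight behave like long paths, and that the remaining configurations are covered by the majorants.

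\subsection{Three decompositions}
Given a real number $\theta\geq 1$, we call a network \textbf{light} if its weight is at most $\theta$ and \textbf{heavy} otherwise.

\begin{lemma}\label{lem:three}
Every ring can be written in at least one of the following ways:
\begin{enumerate}[\rm(a)]
\item as a parallel composition of at least three light branches;
\item as a ring whose links are all light;
\item as the parallel composition of a heavy bundle and a heavy branch.
\end{enumerate}
\end{lemma}

\begin{proof}
Among all ways of writing the graph as a ring, choose one in which the largest weight of a link is minimal. Let $N$ be a link of that weight. If $N$ is light we are in case~(b). Otherwise $N$ is a bundle, say with branches $B_1,\ldots,B_p$, and the other links form a branch $B_0$. If $B_0$ is heavy we are in case~(c). If all of $B_0,\ldots,B_p$ are light we are in case~(a).

We may thus assume that $B_1$ is heavy. The branches $B_0,B_2,\ldots,B_p$ form a bundle $N'$, and the graph is a ring whose links are $N'$ and the links of $B_1$. The latter have weight at most $w(B_1)<w(N)$. By minimality $w(N')\geq w(N)$. Hence $N'$ is heavy and we are in case~(c).
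\end{proof}

\subsection{Light branches}
In this subsection $k\geq 10$, and the quantities $h$, $\ell$ and $m$ are taken with respect to $R=R_k<1/4$. We choose the threshold $\theta=h/(2\ell)$, which exceeds $1$ since $\ell<R$ and $h>\log 4$.

\begin{lemma}\label{lem:budget}
We have $k\ell\leq\frac32\,h-\frac13$.
\end{lemma}

\begin{proof}
The Taylor series of the logarithm gives $\ell\leq R-\frac32R^2+\frac13R^3+\frac12R^4\leq R\,(1-\frac{11}{8}R)$. By Lemma~\ref{lem:large} and $R<1/4$,
\[
k\ell\ \leq\ \Big(1-\frac{11R}{8}\Big)\Big(\Big(1-\frac R2\Big)h+1.35\Big)\ \leq\ h+1.35-1.7\,Rh-1.85\,R\, .
\]
It is therefore enough to show that $F:=\frac12h+1.7\,Rh+1.85\,R$ exceeds $1.685$. We use the elementary inequality $\frac12h+cR\geq\frac12(1+\log 2c)$, which holds for all $c>0$.

If $R\leq 1/8$, then $h\geq\log 8$, and so
\[
F\ \geq\ \tfrac12h+5.38\,R\ \geq\ \tfrac12\,(1+\log 10.76)\ >\ 1.685\, .
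\]
If $1/8\leq R\leq 1/4$, the concavity of $R\log(1/R)$ gives $Rh\geq(R+\frac14)\log 2$, and so
\[
F\ \geq\ \tfrac12h+3R+0.29\ \geq\ \tfrac12\,(1+\log 6)+0.29\ >\ 1.685\, .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:light}
Let $|x|\leq R$, and let $N$ be a light branch of weight $w$ other than the path of length two. Then $P_N\neq 0$, $r_N\neq 1$, and
\[
|q_N|>a_k^w\, ,\qquad|\arg q_N|<w\,\alpha_k\, .
\]
\end{lemma}

\begin{proof}
For $0\leq u\leq h/2$ put $b(u)=R\,m(u)$, so that $b(u)\leq\sqrt R<1/2$. Define
\[
f(u)=\log(1+b(u))-\log(1-R\,b(u))\, ,\qquad g(u)=\arcsin b(u)+\arcsin(R\,b(u))\, .
\]
Since $w\ell\leq h/2$, Lemma~\ref{lem:majorant} gives $P_N\neq 0$ and $|r_N|\leq b(w\ell)<1$. Consequently
\[
\log|q_N|\geq-f(w\ell)\qquad\text{and}\qquad|\arg q_N|\leq g(w\ell)\, .
\]

Both $f$ and $g$ vanish at $0$, and both are convex. For the first summand of $f$ convexity follows from the identity $1+b(u)=(1-R)/(1-Re^u)$. The other three summands are increasing convex functions of the convex function $b$. At the right end of the interval,
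\[
f(h/2)\leq\log\tfrac{12}{7}<0.54\qquad\text{and}\qquad g(h/2)\leq\tfrac\pi6+\arcsin\tfrac18<0.65\, .
\]
Convexity and Lemma~\ref{lem:budget} now give
\[
f(w\ell)\ \leq\ \frac{1.08\,w\ell}{h}\ \leq\ \frac wk\cdot\frac{1.62\,h-0.36}{h}\ <\ \frac{wh}{k}=-w\log a_k\, ,
\]
where the strict inequality holds because $h^2-1.62\,h+0.36>0$ for $h\geq\log 4$. Similarly, using also Lemma~\ref{lem:large},
\[
g(w\ell)\ \leq\ \frac{1.3\,w\ell}{h}\ <\ \frac{1.95\,w}{k}\ <\ \frac{2\pi w}{3k}\ <\ w\,\alpha_k\, .\qedhere
\]
\end{proof}

\subsection{The extremal graphs}
We can now treat all rings.

\begin{proposition}\label{prop:rings}
Let $k\geq 3$ and let $G\neq K_{2,k}$ be a ring of corank at most $k-1$. Then $P_G\neq 0$ whenever $|x|\leq R_k$.
\end{proposition}

\begin{proof}
Whenever $G$ is written as a parallel composition, the weights of the parts add up to $c(G)+1\leq k$.

Suppose first that $k\leq 9$, and apply Lemma~\ref{lem:three} with $\theta=1$. In case~(a) the branches are paths, and Proposition~\ref{prop:theta} applies. In case~(b) the graph is a cycle, so $\rho(G)=1$. In case~(c) both parts have weight at least $2$. By \eqref{eq:table}, Lemma~\ref{lem:split} then applies with $R=\overline R_k$ and $u_0=j\ell$.

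Suppose now that $k\geq 10$. Take $R=R_k$ and apply Lemma~\ref{lem:three} with $\theta=h/(2\ell)$.

In case~(a), the branches that are paths of length two satisfy condition~(i) of Lemma~\ref{lem:separation}. All other branches satisfy condition~(ii) by Lemma~\ref{lem:light}. Since $G\neq K_{2,k}$, it follows from \eqref{eq:product} that $P_G\neq 0$.

In case~(b), let $N_1,\ldots,N_n$ be the links, where $n\geq 3$. Each of them has $P_{N_i}\neq 0$ and $|r_{N_i}|\leq m(h/2)=R^{-1/2}$. This is clear for edges and follows from Lemma~\ref{lem:majorant} for bundles. By \eqref{eq:series} and \eqref{eq:parallel}, $P_G$ vanishes only if $x^{n-1}r_{N_1}\cdots r_{N_n}=1$. But this product has modulus at most $R^{n/2-1}<1$.

In case~(c) we use Lemma~\ref{lem:split} with $u_0=h/2$. Lemma~\ref{lem:budget} gives $k\ell-u_0\leq h-\frac13$. Since $e^{-1/3}<3/4$, we have $m(h-\frac13)<3/R-4$. Therefore
\[
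R^2\,m(u_0)\,m(k\ell-u_0)\ <\ R^{3/2}\Big(\frac3R-4\Big)=3R^{1/2}-4R^{3/2}\ \leq\ 1\, ,
\]
where the last step is the inequality $(1+y)(1-2y)^2\geq 0$ for $y=R^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sp}]
Let $z$ be a chromatic root of $G$ with $|z-1|\geq\rho(K_{2,k})$. By \eqref{eq:lower} we have $z\neq 0,1$, and $x=1/(1-z)$ satisfies $|x|\leq R_k$. Let $H$ be a prime subgraph as in Lemma~\ref{lem:prime} that has $z$ as a chromatic root. It is a ring by Lemma~\ref{lem:ring}, and its corank is at most $k-1$. Proposition~\ref{prop:rings} forces $H=K_{2,k}$. Hence $|z-1|=\rho(K_{2,k})$. Moreover $c(H)=k-1\geq c(G)$, so $H$ is a block of $G$.

Conversely, if $K_{2,k}$ is a block of $G$, then all of its chromatic roots are chromatic roots of $G$, and equality holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
Let $k=c+1\geq 6$ and $\rho=1/R_k$. Theorem~\ref{thm:sp} and Corollary~\ref{cor:value} give $1\leq\rho(G)\leq\rho$. Since $a_k\geq 1-R_k$,
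\[
\log\rho=k\log\frac{1}{a_k}\ \leq\ k\log\frac{\rho}{\rho-1}\ \leq\ \frac{k}{\rho-1}\, .
\]
The claim follows because $(y-1)\log y$ is increasing for $y\geq 1$.
\end{proof}

\section{Open Questions}\label{sec:open}
\noindent
We end with two problems that our arguments do not settle.

\subsection{Arbitrary graphs}
We have not determined the maximum of $\rho(G)$ over all graphs of a given corank. The graph $K_4$ shows that Theorem~\ref{thm:sp} does not extend to all graphs when $k=4$. Beyond this case the problem raised in \cite{BHSW} takes the following form.

\begin{question}
Does $\rho(G)\leq\rho(K_{2,k})$ hold for every $k\geq 5$ and every graph $G$ of corank $k-1$?
\end{question}

For small $k$ there is little room. For instance, $K_5$ has corank $6$ and $\rho(K_5)=3$, while $\rho(K_{2,7})\approx 3.08$. Lemma~\ref{lem:separation} applies to parallel compositions of arbitrary networks. What our approach lacks is an analogue of Lemma~\ref{lem:majorant} for $3$-connected graphs that is accurate in this range.

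\subsection{The second largest value}
As the length $s$ of one path tends to infinity, the factor $(1-x^s)/(1-x^{s-1})$ tends to $1$. It follows from Hurwitz's theorem that the supremum of $\rho$ over the theta graphs with $k$ paths other than $K_{2,k}$ is at least $\rho(K_{2,k-1})$. It would be interesting to determine this supremum exactly, and to know whether it is always attained by a graph of the form $\Theta_{2,\ldots,2,s}$.

\begin{thebibliography}{9}

\bibitem{Brown}
J.~I. Brown, Chromatic polynomials and order ideals of monomials, \emph{Discrete Math.} 189 (1998), 43--68.

\bibitem{BHSW}
J.~I. Brown, C.~Hickman, A.~D. Sokal and D.~G. Wagner, On the chromatic roots of generalized theta graphs, \emph{J. Combin. Theory Ser. B} 83 (2001), 272--297.

\bibitem{Duffin}
R.~J. Duffin, Topology of series-parallel networks, \emph{J. Math. Anal. Appl.} 10 (1965), 303--318.

\bibitem{Jackson}
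B.~Jackson, Zeros of chromatic and flow polynomials of graphs, \emph{J. Geom.} 76 (2003), 95--109.

\bibitem{RoyleSokal}
G.~F. Royle and A.~D. Sokal, Linear bound in terms of maxmaxflow for the chromatic roots of series-parallel graphs, \emph{SIAM J. Discrete Math.} 29 (2015), 2117--2159.

\bibitem{SokalBounds}
A.~D. Sokal, Bounds on the complex zeros of (di)chromatic polynomials and Potts-model partition functions, \emph{Combin. Probab. Comput.} 10 (2001), 21--77.

\bibitem{SokalDense}
A.~D. Sokal, Chromatic roots are dense in the whole complex plane, \emph{Combin. Probab. Comput.} 13 (2004), 221--261.

\bibitem{SokalSurvey}
A.~D. Sokal, The multivariate Tutte polynomial (alias Potts model) for graphs and matroids, in \emph{Surveys in Combinatorics 2005}, London Math. Soc. Lecture Note Ser. 327, Cambridge Univ. Press, 2005, 173--226.

\end{thebibliography}

\end{document}
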